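\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Gbf}{\mathbf{G}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Kbf}{\mathbf{K}}
\newcommand{\Lbf}{\mathbf{L}}
\newcommand{\Obf}{\mathbf{O}}
\newcommand{\Zbf}{\mathbf{Z}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
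\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Torsors over the real plane and instantons]{Torsors over the real affine plane\\ and instantons on the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analogue of the Quillen--Suslin theorem fails over $\R[x,y]$ for quaternionic modules, for positive definite quadratic forms and, more generally, for torsors under compact groups. We classify all of these counterexamples. For every compact Lie group $G$, we prove that the $G$-torsors over the real affine plane which are trivial at the origin correspond bijectively, with the same automorphism groups, to the $G$-instantons on $S^4$. The proof frames a torsor along the line at infinity, turns its real structure into a holomorphic involution by a hyper-K\"ahler rotation, and descends from a root stack. We deduce a description of $H^1(\A^2_\R,\Hbf)$ for every real reductive group $\Hbf$. In particular, the non-free projective $\HH[x,y]$-modules of rank one are parameterized by the moduli spaces of $SU(2)$-instantons of positive charge. We also determine all pairs of rank and second Chern class that occur for indecomposable positive definite quadratic spaces over $\R[x,y]$.
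\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and summary}

\subsection{Background}

Vector bundles on affine space over a field are trivial, by the theorem of Quillen and Suslin. Bundles with additional structure need not be constant, already on the real affine plane. Ojanguren and Sridharan \cite{OS} found a projective module of rank one over $\HH[x,y]$ which is not free. Parimala \cite{Pa1} used such modules to disprove the quadratic analogue of Serre's conjecture: there are positive definite symmetric $4\times4$ matrices over $\R[x,y]$, of constant determinant, which are not congruent to a constant matrix. Indefinite forms, by contrast, are constant \cite{Oj}. An account of this subject is given in \cite{Lam}.

These examples raise the problem of classifying all such objects. The work closest to ours is that of Knus, Parimala and Sridharan \cite{KPS}. They extended the modules and the forms to the projective plane, where the non-free modules give stable bundles of rank two, and so obtained a second Chern class as an invariant. Knus, Ojanguren and Parimala \cite{KOP} then proved a Krull--Schmidt theorem for positive definite quadratic spaces over $\R[x,y]$. Indecomposable spaces were constructed in ranks divisible by four in \cite{OPS}, and in every rank at least three in \cite{Pa2}. Raghunathan \cite{Ra} placed the question in the setting of torsors and constructed non-constant torsors under anisotropic groups. Examples of types $G_2$ and $F_4$ are given in \cite{KPS2,PST}.

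Passing to the projective plane turns the problem into one about stable bundles with a real structure. The geometry of the complex moduli spaces does not by itself say whether such bundles exist, or how many connected families they form. As far as we know, no classification was available beyond the smallest values of the rank and of the second Chern class.

\subsection{Overview}

In this paper we solve the classification problem for all real reductive groups. The essential case is that of a compact group $G$, and there the argument has three steps.

First, positivity forces a torsor over $\A^2_\R$ to extend uniquely to $\PP^2_\R$, and to be trivial on the line at infinity. The torsors therefore give real points of the moduli space of framed bundles. For quadratic spaces this step is in \cite{KPS,KOP}. We prove a version for all compact groups and all smooth real surfaces.

Second, Donaldson's theorem \cite{Do} identifies framed bundles with framed instantons on $\R^4$, once an orthogonal complex structure on $\R^4$ is chosen. Complex conjugation on $\C^2$ is a rotation of $\R^4$ through the angle $\pi$. In another complex structure this rotation is the holomorphic reflection $(z,w)\mapsto(z,-w)$. Real framed bundles thus become framed bundles on a square root stack. The relation between real bundles and invariant instantons was studied by Wang \cite{Wa}. The exchange of antiholomorphic and holomorphic involutions by a hyper-K\"ahler rotation is familiar from \cite{Hi,Ve,CN}, and involutions of moduli spaces of framed sheaves are considered in \cite{FJM}.

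Third, the mirror of the reflection meets the framing divisor, so that the isotropy along the mirror is trivial. The bundle then descends to the coarse moduli space, which is again a plane. What remains is an arbitrary framed complex bundle with half the second Chern class, subject to no reality condition.

\subsection{Summary of results}

\subsubsection{Compact groups}

Let $G$ be a compact Lie group and $\Gbf$ the corresponding real algebraic group. We call a $\Gbf$-torsor \emph{definite} if it has a real point over every real point of the base. On $\A^2_\R$ this just means that it is trivial at the origin.

\begin{theorem*}[{Theorem \ref{thm:main}}]
The groupoid of definite $\Gbf$-torsors on $\A^2_\R$ is equivalent to the groupoid of $G$-instantons on $S^4$. The correspondence is compatible with homomorphisms of compact groups, and the second Chern classes of a torsor are twice those of the corresponding instanton.
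\end{theorem*}

After framing, the correspondence is a homeomorphism of moduli spaces. It also classifies the definite torsors on several other real surfaces, among them all smooth split toric surfaces (see Example \ref{ex:models}).

\subsubsection{Reductive groups}

Let $\Mcal_G$ denote the space of framed $G$-instantons of all charges. For a real reductive group $\Hbf$, not necessarily connected, let $K(\Hbf)$ be the product of the compact simple factors of the adjoint group of $\Hbf^0$.

\begin{theorem*}[{Theorem \ref{thm:reductive}}]
There is a bijection
\[
H^1(\A^2_\R,\Hbf)\ \simeq\ \bigsqcup_{\xi\in H^1(\R,\Hbf)}\Mcal_{K(\Hbf^\xi)}\big/\,\Hbf^\xi(\R)\ ,
\]
where $\Hbf^\xi$ is the twist of $\Hbf$ by $\xi$.
\end{theorem*}

\subsubsection{Modules and quadratic spaces}

In the two classical cases we obtain the following.

\begin{corollary*}[{Corollary \ref{cor:ideals}}]
Isomorphism classes of projective $\HH[x,y]$-modules of rank one are in bijection with gauge equivalence classes of $SU(2)$-instantons on $S^4$. The non-free modules form one connected manifold of dimension $8n-3$ for each $n\geq1$.
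\end{corollary*}

\begin{corollary*}[{Corollary \ref{cor:quadratic}}]
An indecomposable positive definite quadratic space over $\R[x,y]$ of rank $r\geq2$ and second Chern class $c$ exists if and only if $3\leq r\leq c$ and $4\mid c$, with $8\mid c$ when $r=3$.
\end{corollary*}

For each compact simple group we also find exactly which second Chern classes occur for irreducible torsors (Corollary \ref{cor:irreducible}). Our method is special to two variables and to the field $\R$, and the bijections it produces are not algebraic.

\section{Preliminaries on torsors and instantons}

\subsection{Torsors and reductions}\label{sec:torsors}

Torsors and cohomology are taken in the \'etale topology. If $P$ is a torsor and $V$ is a representation of its structure group, then $V(P)$ denotes the associated vector bundle.

Throughout, $G$ is a compact Lie group, possibly disconnected. We fix embeddings $G\subset O(r)\subset U(r)$. The Zariski closure $\Gbf$ of $G$ in the real algebraic group $\Obf_r$ is reductive, and $\Gbf(\R)=G$. We write $G_\C=\Gbf(\C)$, so that $G_\C\cap U(r)=G$.

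We shall often use the following description of reductions. Let $\Lbf'\subset\Lbf$ be reductive groups over $\R$ or $\C$. The quotient $\Lbf/\Lbf'$ is affine. Hence there are a representation $T$ of $\Lbf$ and a vector $t\in T$, both defined over the ground field, such that $g\mapsto gt$ is a closed embedding of $\Lbf/\Lbf'$ in $T$. A reduction of an $\Lbf$-torsor $Q$ to $\Lbf'$ is then a section of $T(Q)$ with values in the closed subscheme $Q/\Lbf'$.

\subsection{Framed bundles}\label{sec:framed}

Let $\ell_\infty=\PP^2\setminus\A^2$. A \emph{framing} of a torsor on $\PP^2$ is a trivialization of its restriction to $\ell_\infty$. We denote by $\Bcal_G$ the set of isomorphism classes of framed $G_\C$-torsors on $\PP^2_\C$, and by $\Bcal_G(\R)$ that of framed $\Gbf$-torsors on $\PP^2_\R$. Thus $\Bcal_{U(r)}$ parameterizes framed complex vector bundles of rank $r$.

\begin{lemma}\label{lem:rigid}
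If a vector bundle $E$ on $\PP^2$ is trivial on $\ell_\infty$, then $H^0(E(-m))=0$ for all $m\geq1$. A framed torsor has no nontrivial automorphisms, and the map $\Bcal_G\to\Bcal_{U(r)}$ is injective.
\end{lemma}

\begin{proof}
A section of $E(-m)$ vanishes on $\ell_\infty$, and so comes from $E(-m-1)$. By iteration it vanishes to infinite order, hence is zero.

Now let $E$ be the rank $r$ bundle of a framed torsor. An automorphism differs from the identity by a section of $\mathcal{E}nd(E)(-1)$. Two framed reductions of $E$ to $G_\C$ give sections of $T(E)$ which both restrict to $t$ on $\ell_\infty$, so they differ by a section of $T(E)(-1)$. In both cases the difference is zero.
\end{proof}

For fixed $c_2$, framed vector bundles of rank $r\geq2$ form a smooth irreducible variety \cite[Chapter~2]{Na}. Over it, the spaces $H^1(T(E)(-1))$ form a vector bundle, because $H^0$ and $H^2$ vanish. The obstruction to extending $t$ to a section of $T(E)$ is a section of this bundle, and the requirement that the extension be a reduction is a further closed condition. So $\Bcal_G$ is a closed subscheme of $\Bcal_{U(r)}$, and we give it the analytic topology.

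Suppose that $G$ is simple and simply connected, with dual Coxeter number $h^\vee$. Then $c_2(\operatorname{ad}P)=2h^\vee n$ for an integer $n\geq0$. The part of $\Bcal_G$ with a given $n$ is smooth and connected, of complex dimension $2h^\vee n$ \cite{BFG}.

\subsection{Instantons}

A \emph{$G$-instanton} is an anti-selfdual connection on a principal $G$-bundle over $S^4=\R^4\cup\{\infty\}$. A framing is a point of the fibre over $\infty$. We write $\Mcal_G$ for the space of isomorphism classes of framed instantons. Parallel transport shows that framed instantons have no nontrivial automorphisms, and identifies $\Mcal_G$ with the closed subspace of $\Mcal_{U(r)}$ on which the holonomy is contained in $G$.

Let $I$ be an orthogonal complex structure on $\R^4$ compatible with the orientation. Complete $(\R^4,I)$ to $\PP^2_\C$. Collapsing $\ell_\infty$ gives a smooth map $\PP^2_\C\to S^4$. The pullback of an instanton has curvature of type $(1,1)$, and so defines a holomorphic $G_\C$-bundle. This bundle is algebraic by GAGA, and a framing of the instanton trivializes it on $\ell_\infty$. We obtain a map
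\[
D_I\colon\Mcal_G\longrightarrow\Bcal_G\ .
\]
It preserves second Chern classes. It commutes with extension of the structure group, and with the action of $G$ on framings.

\begin{theorem}[Donaldson]\label{thm:donaldson}
The map $D_I$ is a homeomorphism.
\end{theorem}

For $G=SU(r)$, or equivalently for $U(r)$, bijectivity is the theorem of \cite{Do}. In terms of ADHM data, $D_I$ is the Kempf--Ness homeomorphism from a hyper-K\"ahler quotient to a complex quotient \cite[Chapter~3]{Na}. The case of an arbitrary compact group is a known consequence, whose proof we include in Appendix \ref{app:donaldson}.

\section{Compactification of definite torsors}

\subsection{Extension across real curves}

Let $X$ be a smooth irreducible surface over $\R$ with $X(\R)\neq\emptyset$. For every nonempty Zariski open subset $U$, the set $U(\R)$ is dense in $X(\R)$ in the classical topology. An irreducible curve in $X$ will be called \emph{real} if its real points are Zariski dense in it.

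\begin{definition}
A $\Gbf$-torsor $P$ on $X$ is \emph{definite} if $P(\R)\to X(\R)$ is surjective.
\end{definition}

The embedding $\Gbf\subset\Obf_r$ associates with $P$ a vector bundle $E$ with a nondegenerate quadratic form $q$. If $P$ is definite, then $q$ is positive definite at every real point.

\begin{lemma}\label{lem:clopen}
For any $\Gbf$-torsor $P$, the image of $P(\R)$ in $X(\R)$ is open and closed. In particular, a torsor on $\A^2_\R$ or $\PP^2_\R$ is definite as soon as it has one real point.
\end{lemma}

\begin{proof}
The image is open since $P\to X$ is smooth. The set where $q$ is positive definite is open and closed in $X(\R)$. The bundle of orthonormal frames is proper over this set and contains $P(\R)$ as a closed subset. Hence the image is closed.
\end{proof}

For the rest of this subsection, $U\subset X$ is a nonempty open subset such that every irreducible curve in $X\setminus U$ is real.

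\begin{lemma}\label{lem:bounded}
Let $(E,q)$ be a quadratic bundle on $X$ which is positive definite at all real points. If $s$ is a section of $E$ over $U$ and $q(s)$ is constant, then $s$ extends to $X$.
\end{lemma}

\begin{proof}
Suppose that $s$ has a pole of order $m>0$ along an irreducible curve $C\subset X\setminus U$, with local equation $\tau$. Then $s_0=\tau^m s$ is regular and nonzero on a dense open subset of $C$, and this subset contains a real point. But $q(s_0)=\tau^{2m}q(s)$ vanishes on $C$, which contradicts positivity. Thus $s$ is regular in codimension one, and therefore everywhere.
\end{proof}

\begin{theorem}\label{thm:extension}
Restriction is an equivalence from the groupoid of definite $\Gbf$-torsors on $X$ to the groupoid of definite $\Gbf$-torsors on $U$.
\end{theorem}

\begin{proof}
Let $P,P'$ be definite torsors on $X$, with quadratic bundles $E,E'$. The scheme $\operatorname{Isom}(P,P')$ is closed in $\mathcal{H}om(E,E')$. The form $\varphi\mapsto\operatorname{tr}(\varphi^\dagger\varphi)$ on the latter bundle is positive definite at real points, and equals $r$ on isometries. By Lemma \ref{lem:bounded}, an isomorphism over $U$ extends uniquely to a section of $\mathcal{H}om(E,E')$. The extension stays in the closed subscheme $\operatorname{Isom}(P,P')$. So restriction is fully faithful.

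Now let $P$ be a definite torsor on $U$, with quadratic bundle $(E,q)$. Choose an orthogonal basis $e_1,\dots,e_r$ of $E$ over the function field $\R(X)$. The functions $f_i=q(e_i)$ are nonnegative at the real points where they are defined.

Let $C\subset X\setminus U$ be an irreducible curve. Choose a real point which is smooth on $C$ and lies on no other component of the divisors of the $f_i$. A local equation $\tau$ of $C$ changes sign near this point. Hence the order of each $f_i$ along $C$ is even, say $2m_i$. The vectors $\tau^{-m_i}e_i$ then span a unimodular lattice over the local ring of $X$ at the generic point of $C$.

Let $\bar E$ be the reflexive sheaf on $X$ which restricts to $E$ on $U$ and has these lattices as stalks along the finitely many curves $C$. It is locally free because $X$ is a smooth surface. The form $q$ is regular and nondegenerate on $\bar E$ in codimension one, hence everywhere. By continuity it is positive definite at all real points. Let $Q$ be the $\Obf_r$-torsor of orthonormal frames of $\bar E$.

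Choose $T$ and $t$ for $\Gbf\subset\Obf_r$ as in Section \ref{sec:torsors}, and give $T$ an invariant positive definite quadratic form. This form is constant on the orbit of $t$. So $P$ is given by a section of $T(Q)$ over $U$ of constant norm. By Lemma \ref{lem:bounded} this section extends to $X$, and it stays in the closed subscheme $Q/\Gbf$. It defines an extension of $P$, which is definite by Lemma \ref{lem:clopen}.
\end{proof}

\begin{definition}
The surface $X$ is a \emph{totally real model of the plane} if there are a nonempty open subset $U\subset X$ and an open immersion $U\subset\PP^2_\R$ such that all irreducible curves in $X\setminus U$ and in $\PP^2_\R\setminus U$ are real.
\end{definition}

After fixing such an immersion, Theorem \ref{thm:extension} identifies the definite torsors on $X$ with those on $\PP^2_\R$. Their second Chern classes will always be computed on $\PP^2$.

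\begin{example}\label{ex:models}
The affine plane is a totally real model of the plane. So are $\operatorname{Spec}\R[x^{\pm1},y^{\pm1}]$, all smooth split toric surfaces, and their blowups at real points. Another example is the surface $xy=\prod_i(z-\lambda_i)$, for distinct real numbers $\lambda_i$; here one takes $U=\{x\neq0\}$.
\end{example}

\subsection{The framing at infinity}

\begin{lemma}\label{lem:line}
A definite $\Gbf$-torsor on $\PP^1_\R$ is trivial, and $G$ acts simply transitively on its trivializations.
\end{lemma}

\begin{proof}
Write the associated quadratic bundle as $E=\bigoplus_i\Ocal(d_i)$. The restriction of $q$ to $\Ocal(d_i)$ is a nonzero section of $\Ocal(-2d_i)$, so $d_i\leq0$. Since $E\simeq E^\vee$, all $d_i$ vanish. Thus $E$ is trivial, with a constant positive definite form.

The reduction to $\Gbf$ is now a morphism from $\PP^1$ to the affine scheme $\Obf_r/\Gbf$, and is therefore constant. Hence the torsor is pulled back from $\operatorname{Spec}\R$. It has a real point, so it is trivial. Finally, every morphism $\PP^1_\R\to\Gbf$ is constant.
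\end{proof}

The real structures of $\PP^2_\R$ and $\Gbf$ define an involution $\kappa$ of $\Bcal_G$, given by base change along complex conjugation.

\begin{proposition}\label{prop:realpoints}
Complexification is a bijection $\Bcal_G(\R)\to\Bcal_G^{\,\kappa}$. The groupoid of definite $\Gbf$-torsors on $\PP^2_\R$ is equivalent to the action groupoid of $G$ on $\Bcal_G(\R)$.
\end{proposition}

\begin{proof}
If the class of $P$ is fixed by $\kappa$, the framed isomorphism $\kappa(P)\simeq P$ is unique by Lemma \ref{lem:rigid}. It therefore satisfies the cocycle condition. Galois descent is effective since $P$ is affine over $\PP^2_\C$, and the framing descends as well. By the same uniqueness, an isomorphism between the complexifications of two real framed torsors is defined over $\R$. This proves the first assertion.

A real framed torsor has real points, so it is definite by Lemma \ref{lem:clopen}. Conversely, by Lemma \ref{lem:line} a definite torsor admits framings, and $G$ permutes them simply transitively. The second assertion follows because framed torsors have no nontrivial automorphisms.
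\end{proof}

We give $\Bcal_G(\R)$ the topology induced from $\Bcal_G$.

\section{Framed bundles on a root stack}

In this section we work over $\C$. We use coordinates $(z,w)$ on $\A^2$ and set $\sigma(z,w)=(z,-w)$. The map $\sigma$ extends to $\PP^2$ and preserves $\ell_\infty$, so it acts on $\Bcal_G$ by pullback. We determine its fixed locus.

\subsection{Change of compactification}

Let $Y=\PP^1\times\PP^1$ and $Y_\infty=\{z=\infty\}\cup\{w=\infty\}$. The following fact is standard \cite{At,BFG}.

\begin{lemma}\label{lem:quadric}
Framed $G_\C$-torsors on $\PP^2$ are equivalent to $G_\C$-torsors on $Y$ trivialized along $Y_\infty$. The equivalence commutes with $\sigma$ and preserves second Chern classes.
\end{lemma}

\begin{proof}
Let $S$ be the blowup of $\PP^2$ at the points at infinity of the two coordinate axes. Contracting the strict transform of $\ell_\infty$ gives $Y$, and $\sigma$ acts compatibly on the three surfaces.

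A vector bundle which is trivial on a $(-1)$-curve is the pullback of a unique vector bundle on the contraction \cite{Sc}, and the two bundles have the same sections. By Section \ref{sec:torsors}, the same descent holds for $G_\C$-torsors. Moreover, a trivialization of a trivial torsor on a connected reduced projective curve is determined by its value at one point, and this value is arbitrary. Hence pullback identifies both groupoids with that of torsors on $S$ trivialized along the chain of three lines $S\setminus\A^2$.
\end{proof}

\subsection{Descent to the coarse moduli space}

Define $\pi\colon Y\to Y$ by $\pi(z,w)=(z,w^2)$. The quotient stack $[Y/\langle\sigma\rangle]$ is the square root stack of $Y$ along the curves $w=0$ and $w=\infty$ \cite{Ca}, and $\pi$ induces the map to its coarse moduli space. In general a bundle on this stack has nontrivial isotropy along the two curves, which amounts to a parabolic structure \cite{Bi}. The framing excludes this possibility.

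\begin{proposition}\label{prop:descent}
Pullback by $\pi$ is a homeomorphism $\pi^*\colon\Bcal_G\to\Bcal_G^{\,\sigma}$, and it multiplies second Chern classes by two.
\end{proposition}

\begin{proof}
We use the model of Lemma \ref{lem:quadric}. The map $\pi$ has degree two, sends $Y_\infty$ to itself and satisfies $\pi\circ\sigma=\pi$. So $\pi^*$ takes values in $\Bcal_G^{\,\sigma}$ and doubles $c_2$.

Let $P$ represent a fixed class, and let $E$ be its vector bundle of rank $r$. By Lemma \ref{lem:rigid} there is a unique lift $\tilde\sigma$ of $\sigma$ to $P$ which preserves the framing, and $\tilde\sigma^2=1$.

Let $C$ be one of the fixed curves $w=0$ and $w=\infty$. Then $\tilde\sigma$ acts by an involution on each fibre of $E|_C$, with constant trace since $C$ is connected. At the point of $C$ with $z=\infty$ it fixes the framing, so the trace is $r$. Hence $\tilde\sigma$ is the identity on $E|_C$.

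Averaging a local frame near a point of $C$ therefore gives an invariant local frame. It follows that $E_0=(\pi_*E)^{\tilde\sigma}$ is locally free and that $\pi^*E_0\to E$ is an isomorphism. The reduction of $E$ to $G_\C$ is an invariant section of $T(E)$, so it is the pullback of a section of $T(E_0)$. This section is again a reduction, because $\pi$ is surjective. Since $\pi$ identifies $Y_\infty/\langle\sigma\rangle$ with $Y_\infty$, the framing also descends. Thus $P$ lies in the image of $\pi^*$.

A framed isomorphism $\pi^*P_0\simeq\pi^*P_0'$ commutes with the lifts of $\sigma$, by Lemma \ref{lem:rigid}, and hence descends. So $\pi^*$ is bijective.

For $G=U(r)$ and fixed $c_2$, these constructions give a bijective morphism from an irreducible variety onto the fixed locus of an involution of a smooth variety. That fixed locus is smooth, so the morphism is an isomorphism by Zariski's main theorem. For general $G$, the map $\pi^*$ is a restriction of the map for $U(r)$, and is therefore a homeomorphism.
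\end{proof}

\section{Classification of torsors}

\subsection{Rotation of the complex structure}

Let $(a_1,b_1,a_2,b_2)$ be oriented orthonormal coordinates on $\R^4$. Define orthogonal complex structures $I$ and $J$ by the holomorphic coordinates
\[
I\colon\ \ x=a_1+\mathrm{i}\,b_1\ ,\ \ y=a_2+\mathrm{i}\,b_2\ ;\qquad\quad
J\colon\ \ z=a_1+\mathrm{i}\,a_2\ ,\ \ w=b_1-\mathrm{i}\,b_2\ .
\]
Both are compatible with the orientation. Let $\rho\in SO(4)$ change the signs of $b_1$ and $b_2$. Then
\[
\rho(x,y)=(\bar x,\bar y)\qquad\text{and}\qquad\rho(z,w)=(z,-w)\ .
\]
The rotation $\rho$ extends to an orientation-preserving isometry of $S^4$ which fixes $\infty$. It therefore acts on $\Mcal_G$ by pullback.

\begin{lemma}\label{lem:rotation}
For every $A\in\Mcal_G$ one has
\[
D_I(\rho^*A)=\kappa\big(D_I(A)\big)\qquad\text{and}\qquad D_J(\rho^*A)=\sigma^*D_J(A)\ .
\]
\end{lemma}

\begin{proof}
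In either complex structure, $\rho$ extends to $\PP^2_\C$ compatibly with the map to $S^4$. Let $F$ be the pullback to $\PP^2_\C$ of the $G$-bundle carrying $A$. The connection splits the tangent bundle of $F\times_GG_\C$ into a horizontal and a vertical part. The complex structure is that of the base on the first part, and that of $G_\C$ on the second. The canonical map $\tilde\rho\colon\rho^*F\to F$ preserves connections and framings.

For $J$ the map $\rho=\sigma$ is holomorphic. So $[f,g]\mapsto[\tilde\rho(f),g]$ is a holomorphic map of framed bundles covering $\sigma$, which proves the second identity.

For $I$ consider instead the map $[f,g]\mapsto[\tilde\rho(f),\bar g]$, where the bar denotes the conjugation of $G_\C$ that fixes $G$. This map is well defined, preserves the splitting and the framing, and reverses the complex structure on both parts. It is thus antiholomorphic, covers complex conjugation on $\PP^2_\C$, and intertwines the action of $g$ with that of $\bar g$. Such a map is an isomorphism $D_I(\rho^*A)\simeq\kappa(D_I(A))$.
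\end{proof}

\subsection{Compact groups}

\begin{theorem}\label{thm:main}
For every compact Lie group $G$ there is a $G$-equivariant homeomorphism
\[
\Phi_G\colon\Mcal_G\longrightarrow\Bcal_G(\R)\ .
\]
These maps commute with extension of the structure group along homomorphisms of compact Lie groups, and
\begin{equation}\label{eq:doubling}
c_2\big(V(\Phi_G(A))\big)=2\,c_2\big(V(A)\big)
\end{equation}
for every complex representation $V$ of $G$.

If $X$ is a totally real model of the plane, for instance $\A^2_\R$, then the groupoid of definite $\Gbf$-torsors on $X$ is equivalent to the groupoid of $G$-instantons on $S^4$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:donaldson} and Lemma \ref{lem:rotation}, the maps $D_I$ and $D_J$ restrict to homeomorphisms from $\Mcal_G^{\,\rho}$ onto $\Bcal_G^{\,\kappa}$ and $\Bcal_G^{\,\sigma}$ respectively. Using Propositions \ref{prop:descent} and \ref{prop:realpoints}, we define $\Phi_G$ as the composition of homeomorphisms
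\[
\Mcal_G\xrightarrow{\ D_J\ }\Bcal_G\xrightarrow{\ \pi^*\ }\Bcal_G^{\,\sigma}\xrightarrow{\ D_J^{-1}\ }\Mcal_G^{\,\rho}\xrightarrow{\ D_I\ }\Bcal_G^{\,\kappa}=\Bcal_G(\R)\ .
\]
Each arrow is $G$-equivariant and commutes with extension of the structure group. The second arrow doubles $c_2$ and the others preserve it, which gives \eqref{eq:doubling}.

The groupoid of instantons is equivalent to the action groupoid of $G$ on $\Mcal_G$. By Theorem \ref{thm:extension} and Proposition \ref{prop:realpoints}, the groupoid of definite torsors on $X$ is equivalent to the action groupoid of $G$ on $\Bcal_G(\R)$. The map $\Phi_G$ identifies these two action groupoids.
\end{proof}

\begin{remark}
The group $PGL(3,\R)$ acts on the definite torsors over $\PP^2_\R$. By Theorem \ref{thm:main}, it therefore acts on the set of gauge equivalence classes of instantons of any given charge.
\end{remark}

\subsection{Reductive groups}

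Let $\Hbf$ be a reductive group over $\R$, not necessarily connected. Write the adjoint group of $\Hbf^0$ as $\Kbf\times\Lbf$, where $\Kbf$ is anisotropic and every $\R$-simple factor of $\Lbf$ is isotropic. Then $K(\Hbf):=\Kbf(\R)$ is a compact connected group. The group $\Hbf(\R)$ acts on it by automorphisms, and hence acts on $\Mcal_{K(\Hbf)}$.

For the factor $\Lbf$ we use the following known result, which goes back to Raghunathan \cite{Ra}.

\begin{proposition}\label{prop:isotropic}
An $\Lbf$-torsor on $\A^2_\R$ which is trivial at the origin is trivial.
\end{proposition}

\begin{proof}
Over a field of characteristic zero, torsors on the affine line under a connected reductive group are constant \cite{RR}. Applying this to the $x$-axis and then to $\A^1_{\R(x)}$ shows that the torsor is generically trivial. Generically trivial torsors on smooth real varieties are Zariski locally trivial \cite{CTO}. Finally, for a reductive group over an infinite field all of whose simple factors are isotropic, Nisnevich locally trivial torsors on affine space are trivial \cite[Section~3.3]{AHW}.
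\end{proof}

\begin{theorem}\label{thm:reductive}
Isomorphism classes of $\Hbf$-torsors on $\A^2_\R$ which are trivial at the origin are in bijection with $\Mcal_{K(\Hbf)}/\Hbf(\R)$. Consequently
\[
H^1(\A^2_\R,\Hbf)\ \simeq\ \bigsqcup_{\xi\in H^1(\R,\Hbf)}\Mcal_{K(\Hbf^\xi)}\big/\,\Hbf^\xi(\R)\ .
\]
\end{theorem}

\begin{proof}
The second statement follows from the first by twisting with the fibre at the origin. Let $\Tcal(\Hbf)$ be the set of isomorphism classes of pairs $(P,p)$, where $P$ is an $\Hbf$-torsor on $\A^2_\R$ and $p$ is a real point over the origin. We have to compute $\Tcal(\Hbf)/\Hbf(\R)$.

The quotient $P/\Hbf^0$ is a finite \'etale cover of $\A^2_\R$. It is pulled back from $\operatorname{Spec}\R$, because $\A^2_\C$ is simply connected. So it has a unique section through the image of $p$, and $\Tcal(\Hbf^0)\to\Tcal(\Hbf)$ is bijective.

Let $\Zbf$ be the centre of $\Hbf^0$. It is of multiplicative type, so $H^0(\A^2_\C,\Zbf)=\Zbf(\C)$ and $H^i(\A^2_\C,\Zbf)=0$ for $i=1,2$. By the Hochschild--Serre spectral sequence, restriction to the origin gives
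\[
H^i(\A^2_\R,\Zbf)\simeq H^i(\R,\Zbf)\qquad\text{for } i=0,1,2\ .
\]
Take $(P,p)\in\Tcal(\Hbf^0/\Zbf)$. The lifts of $P$ to $\Hbf^0$ form a $\Zbf$-gerbe, and $p$ gives a trivial lift over the origin. The isomorphism for $i=2$ shows that the gerbe is neutral. Those for $i=0,1$ show that restricting lifts to the origin is an equivalence. Hence $(P,p)$ has a unique pointed lift. Together with Proposition \ref{prop:isotropic}, this gives $\Hbf(\R)$-equivariant bijections
\[
\Tcal(\Hbf)\simeq\Tcal(\Kbf\times\Lbf)\simeq\Tcal(\Kbf)\ .
\]

Put $K=K(\Hbf)$. The homomorphism $\Hbf^0(\R)\to K$ is open and $K$ is connected, so it is surjective. Thus $\Tcal(\Kbf)/\Hbf^0(\R)$ is the set of isomorphism classes of definite $\Kbf$-torsors. By Theorem \ref{thm:main} this set is $\Mcal_K/K$, compatibly with automorphisms of $K$. Dividing by the remaining action of $\Hbf(\R)$ gives the result.
\end{proof}

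\section{Applications}

\subsection{Projective modules over $\HH[x,y]$}

\begin{corollary}\label{cor:ideals}
Isomorphism classes of projective right $\HH[x,y]$-modules of rank one are in bijection with gauge equivalence classes of $SU(2)$-instantons on $S^4$. The free module corresponds to the flat connection. The other modules form one connected manifold of dimension $8n-3$ for each $n\geq1$.
\end{corollary}

\begin{proof}
These modules are the torsors under the real algebraic group $\Hbf=GL_1(\HH)$. Here $H^1(\R,\Hbf)$ is trivial, $K(\Hbf)=SO(3)$, and $\Hbf(\R)$ acts through the inner automorphisms. A framed $SO(3)$-instanton lifts uniquely to $SU(2)$, because $S^4$ is $2$-connected. The bijection now follows from Theorem \ref{thm:reductive}.

By Section \ref{sec:framed} and Theorem \ref{thm:donaldson}, framed $SU(2)$-instantons of charge $n$ form a connected manifold of dimension $8n$. Abelian instantons on $S^4$ are flat, so $SO(3)$ acts freely on this manifold when $n\geq1$.
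\end{proof}

The ADHM construction \cite{ADHM} therefore parameterizes all these modules by quaternionic matrices.

\begin{example}
The module of \cite{OS} is the kernel of the map
\[
\HH[x,y]^2\longrightarrow\HH[x,y]\ ,\qquad(\lambda,\mu)\longmapsto(x+\mathrm{i})\lambda+(y+\mathrm{j})\mu\ .
\]
This map is surjective, since the commutator of $x+\mathrm{i}$ and $y+\mathrm{j}$ is a unit. Its homogenization is surjective on $\PP^2$. After complexification and Morita equivalence it becomes a map $\Ocal^{4}\to\Ocal(1)^{2}$, whose kernel has $c_1=-2$ and $c_2=3$. Twisting the kernel by $\Ocal(1)$ gives $c_1=0$ and $c_2=2$, so this twist is the extension of Theorem \ref{thm:extension} for $G=SU(2)$. By \eqref{eq:doubling}, the module corresponds to an instanton of charge one.
\end{example}

\subsection{Irreducible torsors}

Let $G$ be simple and simply connected. We call an instanton \emph{irreducible} if it does not reduce to a proper closed subgroup of $G$. Likewise, a definite torsor is irreducible if it is not induced from a definite torsor under such a subgroup.

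By a theorem of Atiyah, Hitchin and Singer \cite[Section~8]{AHS}, irreducible instantons of charge $n$ exist exactly when $n\geq n_G$, where
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
G& SU(m)& Sp(m)& Spin(m),\ m\geq7& G_2& F_4,\ E_6,\ E_7,\ E_8\\ \hline
n_G& m/2& m& m/4& 2& 3
\end{array}
\end{equation}

\begin{corollary}\label{cor:irreducible}
A definite $\Gbf$-torsor $P$ on $\A^2_\R$ has $c_2(\operatorname{ad}P)=4h^\vee n$ for an integer $n\geq0$, and is trivial if and only if $n=0$. The framed torsors with a given $n$ form a connected manifold of dimension $4h^\vee n$. Irreducible torsors with a given $n$ exist if and only if $n\geq n_G$.
\end{corollary}

\begin{proof}
By \eqref{eq:doubling}, $n$ is the charge of the corresponding instanton, and an instanton of charge zero is flat. The statement on framed torsors follows from Theorems \ref{thm:main} and \ref{thm:donaldson} and Section \ref{sec:framed}.

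Let $G'\subset G$ be a closed subgroup. Since $\Phi_{G'}$ is bijective and compatible with $\Phi_G$, the map $\Phi_G$ carries the image of $\Mcal_{G'}$ onto the image of $\Bcal_{G'}(\R)$. Hence it matches irreducible instantons with irreducible torsors, and \eqref{eq:table} applies.
\end{proof}

\subsection{Quadratic spaces}

A \emph{quadratic space} over $\R[x,y]$ is a finitely generated projective module with a unimodular symmetric bilinear form. The positive definite spaces of rank $r$ are the definite $\Obf_r$-torsors. The second Chern class of such a space is that of its extension to $\PP^2$.

\begin{corollary}\label{cor:quadratic}
Isometry classes of positive definite quadratic spaces of rank $r$ over $\R[x,y]$ are in bijection with gauge equivalence classes of $O(r)$-instantons on $S^4$. The bijection preserves orthogonal sums, tensor products and automorphism groups.

An indecomposable space of rank $r\geq2$ and second Chern class $c$ exists if and only if $3\leq r\leq c$ and $4\mid c$, with $8\mid c$ when $r=3$.
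\end{corollary}

\begin{proof}
The first part is Theorem \ref{thm:main} for the orthogonal groups and the sum and tensor product homomorphisms between them. In particular, a space is indecomposable exactly when the holonomy of its instanton acts irreducibly on $\R^r$.

For $r=2$ every instanton is flat, so the space is decomposable. For $r\geq3$, an $O(r)$-instanton on $S^4$ reduces to $SO(r)$ and lifts to $Spin(r)$. Let $n$ be the charge of the lift; for $Spin(4)=SU(2)\times SU(2)$ take the sum of the two charges. The complexified rank $r$ bundle of the instanton has $c_2=4n$ if $r=3$, and $c_2=2n$ if $r\geq4$. By \eqref{eq:doubling} we get $c=8n$ and $c=4n$ respectively. This proves the divisibility conditions.

Let $(E,q)$ be the extension of the space to $\PP^2_\R$. By Serre duality and Lemma \ref{lem:rigid} we have $H^2(E)=0$, and Riemann--Roch gives $\chi(E)=r-c$. If $c<r$, then $E$ has a nonzero section $s$. The function $q(s)$ is a positive constant, so $s$ spans an orthogonal summand of rank one. Hence $r\leq c$ is necessary.

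Conversely, suppose that $r$ and $c$ satisfy the conditions. For $r=3$ take an $SU(2)$-instanton of charge $c/8$ in the adjoint representation. For $r=4$ take an $SU(2)$-instanton of charge $c/4$ acting on $\HH=\R^4$. For $r\geq5$ take an irreducible $Spin(r)$-instanton of charge $c/4$. This exists by \eqref{eq:table}: for $r=5,6$ one has $c/4\geq2$, while $Spin(5)=Sp(2)$ and $Spin(6)=SU(4)$. In each case the holonomy acts irreducibly on $\R^r$, and the corresponding space has second Chern class $c$.
\end{proof}

\appendix

\section{Donaldson's theorem for compact groups}\label{app:donaldson}

Here we deduce Theorem \ref{thm:donaldson} for a closed subgroup $G\subset U(r)$ from the case of unitary groups. The spaces $\Mcal_G$ and $\Bcal_G$ are subspaces of $\Mcal_{U(r)}$ and $\Bcal_{U(r)}$, compatibly with $D_I$. So it is enough to show that $D_I\colon\Mcal_G\to\Bcal_G$ is surjective.

Choose $T$ and $t$ for $G_\C\subset GL(r,\C)$ as in Section \ref{sec:torsors}. After adding a trivial summand we may assume that $t\neq0$. Give $T$ a $U(r)$-invariant Hermitian metric. The stabilizer of $t$ in $U(r)$ is $G$. The decomposition $T=\C t\oplus t^\perp$ is preserved by $G$, and hence by $G_\C$.

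Let $P\in\Bcal_G$, with framed vector bundle $E$. Let $A$ be the framed $U(r)$-instanton with $D_I(A)=E$. The decomposition of $T$ gives an isomorphism of framed bundles
\[
T(E)\simeq\Ocal\oplus E'\ ,
\]
where $E'$ is framed by $t^\perp$. By surjectivity for the unitary group of $t^\perp$, we have $E'=D_I(A')$ for some framed instanton $A'$. By injectivity for the unitary group of $T$, the framed instanton $T(A)$ is the direct sum of the trivial connection on $\C t$ and $A'$.

Thus $T(A)$ has a parallel section with value $t$ at $\infty$. The holonomy of $A$ then fixes $t$, so that $A\in\Mcal_G$. Its image in $\Bcal_G$ has the same framed vector bundle as $P$, and therefore equals $P$ by Lemma \ref{lem:rigid}. \qed

\begin{thebibliography}{99}

\bibitem{AHW} A.~Asok, M.~Hoyois and M.~Wendt, \emph{Affine representability results in $\A^1$-homotopy theory, II: principal bundles and homogeneous spaces}, Geom. Topol. \textbf{22} (2018).

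\bibitem{At} M.~F.~Atiyah, \emph{Instantons in two and four dimensions}, Comm. Math. Phys. \textbf{93} (1984).

\bibitem{ADHM} M.~F.~Atiyah, V.~G.~Drinfeld, N.~J.~Hitchin and Yu.~I.~Manin, \emph{Construction of instantons}, Phys. Lett. A \textbf{65} (1978).

\bibitem{AHS} M.~F.~Atiyah, N.~J.~Hitchin and I.~M.~Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A \textbf{362} (1978).

\bibitem{Bi} I.~Biswas, \emph{Parabolic bundles as orbifold bundles}, Duke Math. J. \textbf{88} (1997).

\bibitem{BFG} A.~Braverman, M.~Finkelberg and D.~Gaitsgory, \emph{Uhlenbeck spaces via affine Lie algebras}, in: The unity of mathematics, Progr. Math. \textbf{244}, Birkh\"auser, 2006.

\bibitem{Ca} C.~Cadman, \emph{Using stacks to impose tangency conditions on curves}, Amer. J. Math. \textbf{129} (2007).

\bibitem{CN} T.-H.~Chen and D.~Nadler, \emph{Real and symmetric matrices}, Duke Math. J. \textbf{172} (2023).

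\bibitem{CTO} J.-L.~Colliot-Th\'el\`ene and M.~Ojanguren, \emph{Espaces principaux homog\`enes localement triviaux}, Publ. Math. IH\'ES \textbf{75} (1992).

\bibitem{Do} S.~K.~Donaldson, \emph{Instantons and geometric invariant theory}, Comm. Math. Phys. \textbf{93} (1984).

\bibitem{FJM} E.~Franco, M.~Jardim and S.~Marchesi, \emph{Branes in the moduli space of framed sheaves}, Bull. Sci. Math. \textbf{141} (2017).

\bibitem{Hi} N.~J.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987).

\bibitem{KOP} M.-A.~Knus, M.~Ojanguren and R.~Parimala, \emph{Positive definite quadratic bundles over the plane}, Comment. Math. Helv. \textbf{57} (1982).

\bibitem{KPS} M.-A.~Knus, R.~Parimala and R.~Sridharan, \emph{Non-free projective modules over $\HH[X,Y]$ and stable bundles over $\PP_2(\C)$}, Invent. Math. \textbf{65} (1981).

\bibitem{KPS2} M.-A.~Knus, R.~Parimala and R.~Sridharan, \emph{On compositions and triality}, J. Reine Angew. Math. \textbf{457} (1994).

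\bibitem{Lam} T.~Y.~Lam, \emph{Serre's problem on projective modules}, Springer, 2006.

\bibitem{Na} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, University Lecture Series \textbf{18}, Amer. Math. Soc., 1999.

\bibitem{Oj} M.~Ojanguren, \emph{Formes quadratiques sur les alg\`ebres de polyn\^omes}, C. R. Acad. Sci. Paris \textbf{287} (1978).

\bibitem{OPS} M.~Ojanguren, R.~Parimala and R.~Sridharan, \emph{Indecomposable quadratic bundles of rank $4n$ over the real affine plane}, Invent. Math. \textbf{71} (1983).

\bibitem{OS} M.~Ojanguren and R.~Sridharan, \emph{Cancellation of Azumaya algebras}, J. Algebra \textbf{18} (1971).

\bibitem{Pa1} R.~Parimala, \emph{Failure of a quadratic analogue of Serre's conjecture}, Amer. J. Math. \textbf{100} (1978).

\bibitem{Pa2} R.~Parimala, \emph{Indecomposable quadratic spaces over the affine plane}, Adv. Math. \textbf{62} (1986).

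\bibitem{PST} R.~Parimala, V.~Suresh and M.~L.~Thakur, \emph{Jordan algebras and $F_4$ bundles over the affine plane}, J. Algebra \textbf{198} (1997).

\bibitem{Ra} M.~S.~Raghunathan, \emph{Principal bundles on affine space and bundles on the projective line}, Math. Ann. \textbf{285} (1989).

\bibitem{RR} M.~S.~Raghunathan and A.~Ramanathan, \emph{Principal bundles on the affine line}, Proc. Indian Acad. Sci. Math. Sci. \textbf{93} (1984).

\bibitem{Sc} R.~L.~E.~Schwarzenberger, \emph{Vector bundles on algebraic surfaces}, Proc. London Math. Soc. \textbf{11} (1961).

\bibitem{Ve} M.~Vergne, \emph{Instantons et correspondance de Kostant--Sekiguchi}, C. R. Acad. Sci. Paris \textbf{320} (1995).

\bibitem{Wa} S.~Wang, \emph{Moduli spaces over manifolds with involutions}, Math. Ann. \textbf{296} (1993).

\end{thebibliography}

\end{document}
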